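\documentclass[pre,onecolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Exponentially weak phase locking and nonlinear stability of stripe solitons in spin-orbit coupled Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study stripe solitons of attractive spin-orbit coupled condensates near the edge of the semi-infinite gap, allowing unequal interaction constants. Multiscale theory yields a circle of such solitons, labelled by the position of the stripes under the envelope. We prove that exactly two points of this circle give true solutions. Their actions differ by $Kk_0^3e^{-\pi k_0/\kappa}$ to leading order, where $\pm k_0$ are the band minima and $\kappa$ is the inverse soliton width. The constant $K$ is an integral of a positive function, so no numerical input or genericity assumption is needed. The soliton with a bright central stripe is orbitally stable, and the one with a dark central stripe is orbitally unstable. We also obtain the sharp asymptotics of the exponentially small eigenvalue that distinguishes them.
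\end{abstract}

\maketitle

{\it Introduction.} Raman lasers can couple the spin of an ultracold atom to its momentum \cite{lin}. For weak Raman coupling the lower band has two minima $\pm k_0$, and a Bose-Einstein condensate that occupies both develops density stripes \cite{stripe}.

For attractive interactions, Achilleos, Frantzeskakis, Kevrekidis and Pelinovsky \cite{afkp} found a localized counterpart of this phase, the stripe soliton. They derived it by a formal multiscale expansion for equal intraspecies interactions, and inferred spectral stability from numerically computed indices. Xu, Zhang and Wu \cite{xzw} obtained related ground states numerically and variationally. The multiscale description, however, leaves the relative phase of the two carrier waves free, although changing this phase is not a symmetry of the model. It therefore does not tell which stripe solitons exist or which are stable.

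Here we settle both questions near the band edge. We prove that (a) exactly two relative phases are selected, (b) the two solitons are separated by an exponentially small action, given by a sharp formula, and (c) one is nonlinearly stable while the other is unstable. The results hold for unequal interactions and for any fixed Raman coupling in the double-minimum regime. The main step is to write the prefactor in (b), a Stokes constant, as a manifestly positive integral.

\medskip
{\it Model.} We use the equations of Ref.~\cite{afkp} without the longitudinal trap. For $\psi=(\psi_1,\psi_2)^T=(\psi_\uparrow,-\psi_\downarrow)^T$ and $D=-i\partial_x$, they read
\begin{equation}
i\partial_t\psi=[h(D)-\mu]\psi-\mathcal N(\psi),\qquad
h(k)=\tfrac12k^2+k_Lk\,\sigma_z-\Omega\,\sigma_x,\qquad
\mathcal N_j=\sum_l g_{jl}|\psi_l|^2\psi_j, \label{GP}
\end{equation}
with $g_{11}=1$, $g_{12}=g_{21}=\beta\ge0$ and $g_{22}=\gamma>0$. Let $\langle\phi,\psi\rangle={\rm Re}\int\phi^\dagger\psi\,dx$; orthogonality always refers to this product. The flow is globally defined in $H^1$. It conserves the atom number $N=\|\psi\|_2^2$, the momentum $P=\langle D\psi,\psi\rangle$, and the action (energy minus $\mu N$)
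\[
S(\psi)=\langle(h-\mu)\psi,\psi\rangle-\tfrac12\sum_{j,l}g_{jl}\int|\psi_j|^2|\psi_l|^2dx .
\]
A stationary solution $\phi$ is orbitally stable if solutions that start $H^1$-close to $\phi$ remain close to $\{e^{i\varphi}\phi(\cdot-y)\}$ for all time.

We assume $s=\Omega/k_L^2\in(0,1)$, which is region II of Ref.~\cite{afkp}. The lower eigenvalue $\omega_-(k)$ of $h(k)$ has its minimum $\omega_{\min}=-k_L^2(1+s^2)/2$ at $\pm k_0=\pm k_L\sqrt{1-s^2}$, with effective mass $m=1/(1-s^2)$. The unit eigenvectors there are $\chi_+=(\chi_1,\chi_2)^T$ and $\chi_-=(\chi_2,\chi_1)^T$, where $\chi_{1,2}=[(1\mp\sqrt{1-s^2})/2]^{1/2}$. For $\mu$ slightly below $\omega_{\min}$,
\begin{equation}
\det[h(k)-\mu]=\tfrac14[(k-a)^2+\kappa^2][(k+a)^2+\kappa^2],\qquad
a^2-\kappa^2=2(\mu+k_L^2),\quad a^2\kappa^2=2k_L^2(\omega_{\min}-\mu). \label{det}
\end{equation}
Thus $a=k_0+O(\kappa^2)$, and $\kappa\simeq\sqrt{2m(\omega_{\min}-\mu)}$ is our small parameter.

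Phase selection beyond all orders is known in related problems. For $\gamma=1$, the constraint $\psi_2=\bar\psi_1$ reduces the stationary equations to a reversible system with two degrees of freedom near a Hamiltonian-Hopf bifurcation. Such systems have two symmetric homoclinic orbits \cite{ip}. Gaiv\~ao and Gelfreich \cite{gg} derived a formula for the splitting of the separatrices and evaluated its Stokes constant numerically for the Swift-Hohenberg equation. Baldom\'a, Mart\'in and Scarcella \cite{bms} treated generic unfoldings rigorously. These results do not decide whether the constant vanishes for Eq.~(\ref{GP}). They also do not cover $\gamma\ne1$, where the constraint is lost, or stability in time. For other wave packets and for lattice solitons, phase selection and weak instability have been obtained by formal exponential asymptotics \cite{ya,cya,hay,koz}. For the discrete nonlinear Schr\"odinger equation, Jenkinson and Weinstein \cite{jw} proved an exponentially small upper bound on the Peierls-Nabarro barrier.

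We borrow from Yang and Akylas \cite{ya} the idea of writing the Fourier transform as a hyperbolic secant times the solution of a Volterra equation. The use of positivity to show that a Stokes constant is nonzero has a precedent in the H\'enon map \cite{gs}.

\medskip
{\it Analytical results.} For envelopes $A=(A_+,A_-)$ depending on $X=\kappa x$, put
\[
\mathcal EA=\kappa\sum_\pm A_\pm(\kappa x)\,e^{\pm iax}\chi_\pm .
\]
Inserting this in $S$ and averaging over the carrier waves gives
\begin{equation}
\frac{1}{2m}(-A_\pm''+A_\pm)=(g_\pm|A_\pm|^2+g_0|A_\mp|^2)A_\pm, \label{env}
\end{equation}
where
\[
g_+=\chi_1^4+\gamma\chi_2^4+\tfrac12\beta s^2,\qquad g_-=\chi_2^4+\gamma\chi_1^4+\tfrac12\beta s^2,\qquad g_0=\beta+\tfrac12(1+\gamma)s^2 .
\]
The ansatz $A_\pm=\alpha_\pm\sech X$ requires $m(g_\pm\alpha_\pm^2+g_0\alpha_\mp^2)=1$. These equations have a unique positive solution precisely when
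\begin{equation}
(g_0-g_+)(g_0-g_-)>0,\qquad\text{and then}\qquad \alpha_\pm^2=\frac{g_0-g_\mp}{m(g_0^2-g_+g_-)} . \label{cond}
\end{equation}
For $\gamma=1$ this excludes only $\beta=(2-3s^2)/(2-s^2)$. It holds for the parameters $k_L=8$, $\Omega=35$, $\beta=0.8$ and $\gamma=0.8$ or $1$ of Ref.~\cite{afkp}. The formal stripe solitons are
\[
\Phi_\theta=\mathcal EA^\theta,\qquad A^\theta_\pm=\alpha_\pm e^{\pm i\theta}\sech X .
\]
The one in Ref.~\cite{afkp} has the shape of $\Phi_0$, with a bright central stripe. The central stripe of $\Phi_{\pi/2}$ is dark.

\medskip\noindent
{\bf Theorem.} {\it Fix $0<\Omega<k_L^2$, $\beta\ge0$ and $\gamma>0$ satisfying Eq.~(\ref{cond}). There are constants $\delta,c>0$ such that the following holds for all sufficiently small $\kappa>0$.

(a) Equation (\ref{GP}) has stationary solutions $\phi_{\rm in}$ and $\phi_{\rm out}$ at $L^2$ distance $O(\kappa^{3/2})$ from $\Phi_0$ and $\Phi_{\pi/2}$, respectively. Every stationary $H^1$ solution within $L^2$ distance $\delta\kappa^{1/2}$ of some $\Phi_\theta$ is one of these two, up to a translation and a global phase.

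(b) With the constant $K=K(s,\beta,\gamma)>0$ of Eq.~(\ref{K}),
\begin{equation}
\Delta S\equiv S(\phi_{\rm out})-S(\phi_{\rm in})=Kk_0^3\,e^{-\pi k_0/\kappa}\,[1+O(\kappa^{1/2})]. \label{split}
\end{equation}

(c) The soliton $\phi_{\rm in}$ is orbitally stable and $\phi_{\rm out}$ is orbitally unstable. The linearized flow has a pair of eigenvalues $\pm\lambda$ with
\begin{equation}
\lambda^2=\mp\frac{2k_0^2\,\Delta S}{mN}\,[1+o(1)], \label{freq}
\end{equation}
where the upper sign refers to $\phi_{\rm in}$ and the lower to $\phi_{\rm out}$. All other nonzero eigenvalues are imaginary, with modulus at least $c\kappa^2$.}

\medskip
We prove (a) and (b) in five steps, and (c) in the next section. The scaling $\psi\to a\psi(ax,a^2t)$ preserves $s,\beta,\gamma$ and lets us set $a=1$. By Eq.~(\ref{det}), $k_L$, $\Omega$ and $\mu$ are then smooth functions of $\kappa^2$, with $k_L^2=m$ at $\kappa=0$. In the original units $\kappa$, $N$, $\lambda$ and $S$ carry the factors $a$, $a$, $a^2$ and $a^3$, and replacing $a$ by $k_0$ in Eq.~(\ref{split}) costs a relative error $O(\kappa)$. Constants $C,c>0$ do not depend on $\kappa$ or $\theta$, and $\psi(x)=\int\hat\psi(k)e^{ikx}dk$.

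We need standard facts about $\mathcal L_p=-\partial_X^2+1-p\sech^2X$. For $p\le6$ its kernel is trivial, except that $\mathcal L_2\sech=0$ and $\mathcal L_6\sech'=0$. Moreover $\mathcal L_2\ge0$, and $\mathcal L_6\ge0$ on $\{\sech\}^\perp$, where its form vanishes only on multiples of $\sech'$ \cite{wein}.

Let $L_0$ be the linearization of Eq.~(\ref{env}) at $A^0$. Then $2mL_0$ acts on imaginary parts as $\mathcal L_2$, and on real parts as $-\partial_X^2+1-2(1+2\mathcal M)\sech^2X$, where
\[
\mathcal M=m\begin{pmatrix}g_+\alpha_+^2&g_0\alpha_+\alpha_-\\ g_0\alpha_+\alpha_-&g_-\alpha_-^2\end{pmatrix}.
\]
This positive matrix has the eigenvector $(\alpha_+,\alpha_-)$ with eigenvalue $1$. Its other eigenvalue $d=\det\mathcal M$ therefore satisfies $|d|<1$, and $d\ne0$ by Eq.~(\ref{cond}). The real block is thus $\mathcal L_6\oplus\mathcal L_{2+4d}$. Hence $\ker L_0$ is spanned by $\partial_XA^0$ and the two phase rotations. Also, $L_0$ is coercive on the orthogonal complement of the five vectors
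\begin{equation}
\partial_XA^0,\quad(\sech,0),\quad(0,\sech),\quad(i\sech,0),\quad(0,i\sech). \label{five}
\end{equation}
The same statements hold at $A^\theta$ after rotating the phases.

\medskip
{\it 1. Averaging over the stripe phase.} Write $k=n(k)+q(k)$, with $n$ odd and $|q|\le1$. Define the unitary group $R_\theta=e^{i\theta n(D)}$. It shifts the stripes without moving the envelope, and it commutes with $h(D)$, translations and complex conjugation. If four wavenumbers sum to zero, then almost everywhere $\sum n_i\in\{0,\pm2\}$. Hence, exactly,
\begin{equation}
S(R_\theta\psi)=\bar S(\psi)+{\rm Re}\,[e^{2i\theta}S_1(\psi)], \label{harm}
\end{equation}
where $\bar S$ is the average over $\theta$ and $S_1$ is quartic. We first construct a critical point $v$ of $\bar S$ with real $\hat v$. Its equation retains only those cubic interactions in which $n$ and $q$ are conserved separately.

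Let $\mathcal B$ be the space of real $\ell^1$ sequences $Y=(Y_{j,n},\tilde Y_{j,n})$, with $j=1,2$ and $n$ odd. Encode $v$ as a function $V:[-1,1]\to\mathcal B$ by
\[
V_{j,n}(q)=\hat v_j(n+q),\qquad \tilde V_{j,n}(q)=\hat v_j(-n-q).
\]
The second entry is the transform of $\bar v_j$. We have $V(-q)=\iota V(q)$, where the involution $\iota$ exchanges $Y_{j,n}$ and $\tilde Y_{j,-n}$. Functions on $[-1,1]$ are always extended by zero.

Let $\circ$ denote convolution in $n$. Let $B$ be the symmetric trilinear map for which $B(Y,Y,Y)$ has the entries
\[
\sum_lg_{jl}\,Y_l\circ\tilde Y_l\circ Y_j\qquad\text{and}\qquad\sum_lg_{jl}\,Y_l\circ\tilde Y_l\circ\tilde Y_j .
\]
Let $G(q)$ act on $Y_{\cdot,n}$ by $[h(n+q)-\mu]^{-1}$ and on $\tilde Y_{\cdot,n}$ by $[h(-n-q)-\mu]^{-1}$. These matrices have strictly positive entries, because $h-\mu$ is positive definite with off-diagonal entries $-\Omega$. The equation $\bar S'(v)=0$ becomes
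\[
V(q)=G(q)\int_{q_1+q_2+q_3=q}B(V(q_1),V(q_2),V(q_3))\,dq_1dq_2,\qquad |q|\le1 .
\]

Now set
\[
r=\sqrt{q^2+\kappa^2},\qquad \rho(q)=\tfrac12\sech\frac{\pi q}{2\kappa}=e^{-\pi q/2\kappa}\,\nu(q),\qquad \nu(q)=\frac1{1+e^{-\pi q/\kappa}} .
\]
Since $\rho$ is the transform of $\kappa\sech\kappa x$, we have $\rho*\rho*\rho=\frac12r^2\rho$. Therefore
\[
dp_q=\frac{2\rho(q_1)\rho(q_2)\rho(q_3)}{r^2\rho(q)}\,dq_1dq_2
\]
is a probability measure on the plane $q_1+q_2+q_3=q$. Denote its mean by $\E_q$. With $V=\rho Z$, the equation reads
\begin{equation}
Z(q)=\Gamma(q)\,\E_qB(Z(q_1),Z(q_2),Z(q_3)),\qquad \Gamma=\tfrac12r^2G. \label{Z}
\end{equation}

Let $p^0_q$, with mean $\E^0_q$, be the uniform probability measure on the triangle $\triangle$ in which all $q_i$ have the sign of $q$. With $|\mathbf q|=\sum|q_i|$, we claim that
\begin{equation}
\int(\kappa+|\mathbf q|)^j\,|dp_q-dp^0_q|\le C\kappa r^{j-1},\qquad 0\le j\le2. \label{meas}
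\end{equation}
For $|q|\le\kappa$ this follows by scaling. For $q\ge\kappa$ the two densities are $2\prod\nu(q_i)/[r^2\nu(q)]$ and $2q^{-2}1_\triangle$, and $r^2\nu(q)=q^2[1+O(\kappa/q)]$. The contour $\min q_i=y$ has length $O(q+|y|)$. On it, $|\mathbf q|\le q+4|y|$ and $|\prod\nu(q_i)-1_\triangle|\le3e^{-\pi|y|/\kappa}$. Integration over $y$ gives Eq.~(\ref{meas}), and negative $q$ follows by reflection.

By Eq.~(\ref{det}), $\Gamma$ is a smooth function of $(q,\kappa^2)$, and its blocks with $|n|\ge3$ are $O(r^2n^{-2})$. At $\kappa=0$ it equals
\[
\Gamma^0(q)=m\Pi+q\Gamma'+O(q^2).
\]
Here $\Pi$ projects onto the sequences whose only entries are $Y_{\cdot,\pm1}=A_\pm\chi_\pm$ and $\tilde Y_{\cdot,\mp1}=\tilde A_\pm\chi_\pm$. Also $\Gamma(-q)=\iota\Gamma(q)\iota$.

On the range of $\Pi$, the map $\Pi B$ is the nonlinearity of Eq.~(\ref{env}), with $\tilde A$ in place of $\bar A$. Thus the element $u_0$ with $A_\pm=\tilde A_\pm=\alpha_\pm$ satisfies $u_0=m\Pi B(u_0,u_0,u_0)$. Put
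\[
T=3m\Pi B(u_0,u_0,\cdot).
\]
On the range of $\Pi$, this operator equals $1+2\mathcal M$ on $\iota$-even vectors and $1$ on $\iota$-odd vectors. Its spectral radius is $3$, so we can fix an equivalent norm $|\cdot|$ on $\mathcal B$ in which $|T|\le25/8$. Finally, let $u_1$ be the unique $\iota$-odd solution of $(1-T/3)u_1=\Gamma'B(u_0,u_0,u_0)$.

\medskip
{\it 2. The limiting equation and its positivity.} At $\kappa=0$, Eq.~(\ref{Z}) becomes the Volterra problem
\begin{equation}
U(q)=\Gamma^0(q)\,\E^0_qB(U(q_1),U(q_2),U(q_3)),\qquad U(q)=u_0+qu_1+O(q^2). \label{U}
\end{equation}

\noindent{\bf Lemma 1.} {\it Equation (\ref{U}) has a unique continuous solution on $[0,1]$. All its entries are nonnegative, and those with $n=\pm1$ are strictly positive.}

{\it Proof.} By the choice of $u_0$ and $u_1$, the function $u_0+qu_1$ solves the equation up to $O(q^2)$. Measure the correction in the norm $\sup q^{-2}|\cdot|$. Since $\E_q^0q_3^2=q^2/6$, the leading linear term $T\E^0_q$ has norm at most $25/48$. The remaining terms have Lipschitz constant $O(\ell)$ on bounded sets of functions on $[0,\ell]$. The contraction principle gives a unique solution for small $\ell$.

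If $U$ is known on $[0,\ell]$ and $q\le2\ell$, at most one $q_i$ exceeds $\ell$. The equation on $[\ell,2\ell]$ is then a linear Volterra equation with bounded kernel. So $U$ extends uniquely to $[0,1]$.

Let $y(q)$ be the $\ell^1$ norm of the negative part of $U(q)$. The coefficients of $B$ and $\Gamma^0$ are nonnegative, and a negative product must contain a negative factor. Near $q=0$ the entries with $n=\pm1$ are positive, while the other blocks of $\Gamma^0$ are $O(q^2)$. Away from $q=0$, all of $\Gamma^0$ is trivially $O(q^2)$. Hence
\[
y(q)\le Cq^2\,\E^0_q\,y(q_3)\le C\int_0^qy ,
\]
and $y=0$ by Gronwall's inequality.

Suppose that an entry with $n=\pm1$ vanishes for the first time at some $q>0$. The $(1,\pm1)$ entry of $\E_q^0B$ is at least $\E^0_q[U_{1,\pm1}(q_1)\tilde U_{1,\mp1}(q_2)U_{1,\pm1}(q_3)]>0$, and likewise for the tilded entries. The blocks of $\Gamma^0(q)$ are strictly positive, which gives a contradiction. $\square$

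We extend $U$ to $[-1,1]$ by $U(-q)=\iota U(q)$. Equation (\ref{U}) then holds for both signs of $q$. Define
\begin{equation}
K=4\pi\int_{\mathcal O}\sum_{j,l}g_{jl}\big[U_j(q_1)\circ\tilde U_j(q_2)\circ U_l(q_3)\circ\tilde U_l(q_4)\big]_{n=-2}\,dq_1dq_2dq_3, \label{K}
\end{equation}
where $\mathcal O$ is the octahedron $\{0\le q_i\le1,\ \sum q_i=2\}$. By Lemma 1 every term is nonnegative, and the term $U_{1,-1}\tilde U_{1,-1}U_{1,-1}\tilde U_{1,1}$ is positive. Hence $K>0$.

\medskip
{\it 3. The averaged soliton and its spectral tails.}

\noindent{\bf Lemma 2.} {\it For small $\kappa$, Eq.~(\ref{Z}) has a continuous solution with $Z(-q)=\iota Z(q)$ and $|Z(q)-U(q)|\le C\kappa^{1/2}r^{3/2}$ on $[-1,1]$.}

{\it Proof.} We work with continuous functions $W$ satisfying $W(-q)=\iota W(q)$, in the norm
\[
\|W\|_*=\sup_{|q|\le1}\frac{|W(q)|}{\varpi(q)},\qquad \varpi=r^{3/2}e^{\Lambda|q|},
\]
where $\Lambda$ is fixed below.

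We first estimate the residual of $U$. On the whole plane $\sum q_i=q$,
\[
B(U(q_1),U(q_2),U(q_3))=B(u_0,u_0,u_0)+qB(u_0,u_0,u_1)+O(|\mathbf q|^2).
\]
The first two terms are constant on this plane. Equation (\ref{meas}) with $j=2$, together with $\Gamma-\Gamma^0=O(\kappa^2)$, shows that $U$ solves Eq.~(\ref{Z}) up to $O(\kappa r)$. This is $O(\kappa^{1/2})$ in the norm $\|\cdot\|_*$.

Next consider the linearization $\mathcal TW=3\Gamma\,\E_qB(U(q_1),U(q_2),W(q_3))$. Under $\E^0_q$, the variable $q_3/q$ has density $2(1-y)$ on $[0,1]$, so
\[
\E^0_q\,|q_3|^{3/2}e^{\Lambda|q_3|}\le|q|^{3/2}e^{\Lambda|q|}\min\Big\{\frac8{35},\frac2{\Lambda^2q^2}\Big\}.
\]
We also have $|3\Gamma(q)B(U(q_1),U(q_2),\cdot)-T|\le C(r+|\mathbf q|)$. Using Eq.~(\ref{meas}) with $j=3/2$, we obtain
\begin{equation}
\frac{|\mathcal TW(q)|}{\varpi(q)}\le\Big[\Big(\frac{25}8+C|q|\Big)\min\Big\{\frac8{35},\frac2{\Lambda^2q^2}\Big\}+C_\Lambda\frac\kappa r\Big]\|W\|_*, \label{lin}
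\end{equation}
where $C$ does not depend on $\Lambda$. Since $\frac{25}8\cdot\frac8{35}=\frac57$, we can fix $\Lambda$ so that the first term in the bracket is at most $3/4$ for all $|q|\le1$. The whole bracket is then at most $7/8$ for $|q|\ge M\kappa$, with $M=8C_\Lambda$.

We claim that $\|W\|_*\le C\|W-\mathcal TW\|_*$. Otherwise there is a sequence $\kappa\to0$ with $\|W\|_*=1$ and $\|W-\mathcal TW\|_*\to0$. By Eq.~(\ref{lin}), the supremum defining $\|W\|_*$ is attained in $|q|\le M\kappa$.

The functions $z_\kappa(\xi)=\kappa^{-3/2}W(\kappa\xi)$ are bounded by $C(1+|\xi|)^{3/2}$. Locally uniformly in $\xi$, they satisfy $z_\kappa=T\,\E_\xi z_\kappa(\xi_3)+o(1)$, where $\E_\xi$ is the mean for $\kappa=1$. The first term on the right is equicontinuous and takes values in the finite-dimensional range of $\Pi$. So a subsequence converges to some $z\ne0$ with $z=T\,\E_\xi z(\xi_3)$.

The inverse transform $Y$ of $\frac12\sech(\pi\xi/2)\,z(\xi)$ is then a decaying solution of $-Y''+Y=2\sech^2\!X\;TY$. This system splits into $\mathcal L_6\oplus\mathcal L_{2+4d}$ on $\iota$-even vectors and $\mathcal L_2$ on $\iota$-odd vectors. Thus $z=\xi z_e+z_o$ for constant vectors with $\iota z_e=z_e$ and $\iota z_o=-z_o$. The symmetry $z(-\xi)=\iota z(\xi)$ forces $z=0$, which proves the claim.

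For fixed $\kappa$, the operator $\mathcal T$ is compact: its kernel is continuous on $[-1,1]^2$, and $\Gamma(q)$ is compact on $\mathcal B$. By the Fredholm alternative, $1-\mathcal T$ has a uniformly bounded inverse. The terms of Eq.~(\ref{Z}) that are quadratic or cubic in $Z-U$ are uniformly bounded multilinear maps. Indeed, $\varpi$ is bounded on $[-1,1]$, and $\E_q|W(q_3)|\le C\varpi(q)\|W\|_*$ as in Eq.~(\ref{lin}). The contraction principle gives $\|Z-U\|_*\le C\kappa^{1/2}$. $\square$

Lemma 2 and the bounds on $\Gamma$ give
\[
|V-\rho u_0|\le Cr\rho,\qquad \sum_{|n|\ge3}n^2\big(|V_{\cdot,n}|+|\tilde V_{\cdot,n}|\big)\le Cr^2\rho .
\]
Hence $v\in H^2$ and $\|R_\theta v-\Phi_\theta\|_2=O(\kappa^{3/2})$.

We can now evaluate Eq.~(\ref{harm}) at $v$. The harmonic $e^{-2i\theta}$ comes from quartets with $\sum n_i=-2$ and $\sum q_i=2$. For these,
\[
\prod_i\rho(q_i)=e^{-\pi/\kappa}\prod_i\nu(q_i).
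\]
On the bounded set $\{|q_i|\le1,\ \sum q_i=2\}$, the product $\prod\nu(q_i)$ differs from $1_{\mathcal O}$ by $O(\kappa)$ in $L^1$. Plancherel's formula and Lemma 2 yield
\begin{equation}
S(R_\theta v)=\bar S(v)-\tfrac12K_\kappa\,e^{-\pi/\kappa}\cos2\theta,\qquad K_\kappa=K+O(\kappa^{1/2}). \label{umk}
\end{equation}

\medskip
{\it 4. Comparison with the envelope problem.} Introduce the energy norm $\|\psi\|^2=\kappa^{-3}\langle(h-\mu)\psi,\psi\rangle$, which $R_\theta$ preserves. Equation (\ref{det}) gives $h(k)-\mu\ge c\,[{\rm dist}(k,\{\pm1\})^2+\kappa^2]$. Hence, using the Cauchy-Schwarz inequality for $\int|\hat\psi|$ in the second bound,
\begin{equation}
\|\psi\|_{H^1}\le C\kappa^{1/2}\|\psi\|,\qquad \|\psi\|_\infty^2\le C\kappa^{3/2}\|\psi\|_2\,\|\psi\|\le C\kappa^2\|\psi\|^2 . \label{GN}
\end{equation}
Thus $\kappa^{-3}S$ and its derivatives are uniformly bounded on bounded sets of this norm. Pairing the equation for $v$ with $v$ shows that $\|v\|\le C$.

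We say that a family $y_\kappa$ has {\it profile} $y\in H^1$ if $\|y_\kappa-\mathcal Ey\|_2=o(\kappa^{1/2})$.

\medskip\noindent
{\bf Lemma 3.} {\it Let $\phi_\kappa$ be bounded in $\|\cdot\|$ with profile $A^\theta$. Let $L$ be the linearization of the right side of Eq.~(\ref{GP}) at $\phi_\kappa$, and $L_0$ that of Eq.~(\ref{env}) at $A^\theta$. Let finitely many families $y_\kappa^i$ have linearly independent profiles $y^i$. If the form of $L_0$ is nondegenerate (respectively, coercive) on $\{y^i\}^\perp$, then that of $\kappa^{-3}L$ is uniformly nondegenerate (respectively, coercive) on $\{y^i_\kappa\}^\perp$ in the norm $\|\cdot\|$. In the coercive case, if $y_\kappa$ has profile $y$, then $\kappa\langle y_\kappa,L^{-1}y_\kappa\rangle\to\langle y,L_0^{-1}y\rangle$, with the inverses taken on the constrained spaces.}

{\it Proof.} Let $\chi(k)$ be the positive unit eigenvector for $\omega_-(k)$. Assign to $w$ the envelopes $\hat A_\pm(\xi)=\chi(k)\cdot\hat w(k)$, where $k=\pm1+\kappa\xi$ and $|\xi|<1/\kappa$. The symbols $\kappa^{-2}[\omega_-(k)-\mu]$ are uniformly comparable to $1+\xi^2$, and they converge locally uniformly to $(1+\xi^2)/2m$. On the rest of the spectrum $h-\mu\ge c$. It follows that
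\[
\|A\|_{H^1}\le C\|w\|,\qquad \|w-\mathcal EA\|_2\le C\kappa^{3/2}\|w\| .
\]

Take bounded families $w,w'$ whose envelopes converge weakly in $H^1$ to $A,A'$. The constraints pass to the limit. The interaction part of $\kappa^{-3}\langle Lw,w'\rangle$ converges to that of $\langle L_0A,A'\rangle$, because the oscillating terms are $O(\kappa)$ after one integration by parts and $A^\theta$ decays.

The remaining part is weakly lower semicontinuous when $w'=w$. It converges when $w'$ is a test function, meaning $\hat w'=\hat A'_\pm\chi$ with fixed, compactly supported $\hat A'$. Such $A'$ are dense in $\{y^i\}^\perp$, and $w'$ can be made to satisfy the constraints by adding $o(1)$ multiples of finitely many fixed test functions.

If the asserted bound failed along a sequence with $\|w\|=1$, the limit $A$ would be a null vector (respectively, a nonpositive vector) of the constrained form of $L_0$. Hence $A=0$. The interaction part then tends to zero and $\kappa^{-3}\langle Lw,w\rangle\to1$, which is a contradiction.

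In the coercive case, the constrained solutions of $Lw=\kappa^2y_\kappa$ are bounded. Testing shows that their envelopes converge weakly to $L_0^{-1}y$, which gives the last statement. $\square$

\medskip
{\it 5. Phase locking.} The symmetry directions of $\bar S$ at $v$ are
\[
e_0=iv,\qquad e_1=i\kappa^{-1}q(D)v,\qquad e_2=in(D)v .
\]
Their profiles form a basis of $\ker L_0$. Let $\mathcal Y=\{e_0,e_1,e_2\}^\perp\cap H^1$, and define $F_\theta(w)=S(R_\theta(v+w))$ for $w\in\mathcal Y$. By Eq.~(\ref{harm}), $F_\theta$ is a trigonometric polynomial in $\theta$. By Lemma 3 and compactness in $\theta$, the Hessian $\kappa^{-3}F_\theta''(0)$ is uniformly invertible.

Since $\bar S'(v)=0$, the gradient of $F_\theta$ at $w=0$ is $-2\mathcal R_\theta$, where $\mathcal R_\theta$ collects the cubic terms with $q_1+q_2+q_3=q\pm2$. Its transform, summed over $n$, is bounded by $Ce^{-\pi(2-|q|)/2\kappa}$. Therefore
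\begin{equation}
\langle\mathcal R_\theta,(h-\mu)^{-1}\mathcal R_\theta\rangle\le C\int_{-1}^1\frac{e^{-\pi(2-|q|)/\kappa}}{q^2+\kappa^2}\,dq\le C\kappa\,e^{-\pi/\kappa}, \label{rem}
\end{equation}
and the same holds for its $\theta$ derivatives. The factor $\kappa$ is essential, since it makes this second-order effect smaller than the cosine term in Eq.~(\ref{umk}). It arises because the integrand is concentrated at $|q|=1$, far from the band minima.

Put $\varepsilon=\kappa^{-1}e^{-\pi/2\kappa}$. Equation (\ref{rem}) says that $|\langle\mathcal R_\theta,w\rangle|\le C\kappa^3\varepsilon\|w\|$. The implicit function theorem gives a critical point $w_\theta$ of $F_\theta$ on $\mathcal Y$. It is unique in a ball of fixed radius, and $\|w_\theta\|+\|\partial_\theta w_\theta\|\le C\varepsilon$.

Let $f(\theta)=F_\theta(w_\theta)$. Then $f'=\partial_\theta F_\theta(w_\theta)$ and $f''=\partial^2_\theta F_\theta(w_\theta)+\partial_\theta F'_\theta(w_\theta)\,\partial_\theta w_\theta$. So $f-F_\theta(0)=O(\kappa^3\varepsilon^2)$ in $C^2$, and Eq.~(\ref{umk}) gives
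\begin{equation}
f(\theta)=\bar S(v)-\tfrac12K\,e^{-\pi/\kappa}\,[\cos2\theta+O(\kappa^{1/2})]\qquad\text{in }C^2. \label{f}
\end{equation}

Put $\phi_\theta=R_\theta(v+w_\theta)$. The symmetry $\mathcal P\psi(x)=\bar\psi(-x)$ preserves $S$, $v$ and $\mathcal Y$, and it reverses $\theta$. By uniqueness, $\mathcal P\phi_\theta=\phi_{-\theta}$ and $\phi_{\theta+\pi}=-\phi_\theta$. Thus $f$ is even and $\pi$-periodic. By Eq.~(\ref{f}) and $K>0$, its critical points are exactly the multiples of $\pi/2$.

By construction,
\begin{equation}
(h-\mu)\phi_\theta-\mathcal N(\phi_\theta)=R_\theta\sum_ic_i(\theta)e_i . \label{mult}
\end{equation}
In particular $\phi_\theta$ is continuous in $\theta$ with values in $H^2$, and hence $C^1$ with values in $H^1$. The three vectors
\[
i\phi_\theta,\qquad \kappa^{-1}(\partial_x\phi_\theta-\partial_\theta\phi_\theta),\qquad \partial_\theta\phi_\theta
\]
are exponentially close in $L^2$ to $R_\theta e_0$, $R_\theta e_1$, $R_\theta e_2$. The left side of Eq.~(\ref{mult}) is orthogonal to $i\phi_\theta$ and $\partial_x\phi_\theta$, by the invariances of $S$. Its product with $\partial_\theta\phi_\theta$ is $f'/2$. The Gram matrix of the $e_i$ is at least $c\kappa$, so all $c_i$ vanish if and only if $f'(\theta)=0$.

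Hence $\phi_{\rm in}=\phi_0$ and $\phi_{\rm out}=\phi_{\pi/2}$ are solutions, and Eq.~(\ref{f}) proves (b). Differentiating Eq.~(\ref{mult}) at either solution and taking the same three products gives
\begin{equation}
\langle L\partial_\theta\phi,\partial_\theta\phi\rangle=\tfrac12f'',\qquad \|L\partial_\theta\phi\|_2\le C\kappa^{-3/2}|f''|,\qquad f''=\pm2\Delta S\,[1+o(1)], \label{hess}
\end{equation}
with the upper sign for $\phi_{\rm in}$.

It remains to prove the uniqueness in (a). Let $\psi$ be a solution as in that statement. Its equation and Eq.~(\ref{GN}) give $\kappa^3\|\psi\|^2\le C\|\psi\|_2^2\|\psi\|_\infty^2\le C\kappa^3\|\psi\|$, so $\|\psi\|\le C$. Choose the point of $\{e^{i\varphi}R_\theta v(\cdot-y)\}$ nearest to $\psi$ in $L^2$. After a translation and a phase rotation, $\psi=R_\theta(v+w)$ with $w\in\mathcal Y$ and $\|w\|_2\le2\delta\kappa^{1/2}$. Subtracting the equations for $\psi$ and $v$ gives
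\[
(h-\mu)w=R_{-\theta}[\mathcal N(\psi)-\mathcal N(R_\theta v)]+\mathcal R_\theta .
\]
Pairing with $w$ yields $\|w\|\le C(\delta+\varepsilon)$. For small $\delta$ we conclude that $w=w_\theta$ and $f'(\theta)=0$. This proves (a).

\medskip
As a check on Eq.~(\ref{K}), not needed for the proof, take $\gamma=1$, $\beta\neq1$ and $s\to0$. At $s=0$ we have $U_{1,-1}=U_{2,1}=\alpha=(1+\beta)^{-1/2}$. To first order, $U_{2,-1}+U_{1,-3}=s\alpha\,y(q)$, where
\[
\tfrac12(2-q)^2y=1+3\int_0^q(q-p)\,y(p)\,dp,\qquad\text{so}\qquad y=\tfrac1{10}(2-q)+\tfrac{24}5(2-q)^{-4}.
\]
The section $q_4=q$ of $\mathcal O$ has area $\frac12+q-q^2$, and the integral of $y$ against this weight is $1$. Hence $K\simeq16\pi s/(1+\beta)$. Evaluating the Raman term of $S$ directly on the exact $\Omega=0$ solitons gives $-4\pi s\alpha^2\cos2\theta/\sinh(\pi/\kappa)$, and therefore the same constant.

\medskip
{\it Stability.} We now prove (c). Let $\phi$ be $\phi_{\rm in}$ or $-i\phi_{\rm out}$. Define $\zeta$ by $\partial_\theta\phi_\theta=i\zeta$, including the same factor $-i$ in the second case. The symmetries of $\phi_\theta$ show that $\phi$ and $\zeta$ belong to the real space $\mathcal X$ of functions with real Fourier transform.

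The operator $L$ commutes with $\mathcal P$. For $w,z\in\mathcal X$ we can therefore write $L(w+iz)=L_+w+iL_-z$, with $L_\pm$ self-adjoint on $\mathcal X$. The eigenvalue problem for the linearized flow is
\begin{equation}
\lambda w=L_-z,\qquad\lambda z=-L_+w . \label{bdg}
\end{equation}
Phase and translation invariance give $L_-\phi=L_-D\phi=0$. Let $\mathcal Z=\mathcal X\cap\{\phi,D\phi\}^\perp$, let $J$ be the orthogonal projection onto $\mathcal Z$, and let $\tilde L_\pm=JL_\pm|_{\mathcal Z}$. Define
\[
\eta=-\kappa^{-1}J\zeta=\kappa^{-1}J(D\phi-\zeta).
\]
By Step 5, the profile of $i\eta$ is the $X$ derivative of the profile of $\phi$. Thus $\eta$ describes a displacement of the envelope relative to the stripes.

The profiles of $\phi$, $D\phi$, $i\phi$, $iD\phi$ and $i\eta$ span the five directions (\ref{five}), up to the phase rotation of $\phi$. Lemma 3 and Eq.~(\ref{GN}) give
\[
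\tilde L_+\ge c\kappa^2\ \text{ on }\mathcal Z,\qquad \tilde L_-\ge c\kappa^2\ \text{ on }\mathcal Z\cap\{\eta\}^\perp .
\]
By Eq.~(\ref{hess}), $\langle L_-\eta,\eta\rangle=f''/(2\kappa^2)$ and $\|L_-\eta\|_2\le C\kappa^{-5/2}e^{-\pi/\kappa}$. The coupling between $\eta$ and its complement therefore shifts the small eigenvalue only by $O(\kappa^{-8}e^{-2\pi/\kappa})$. So $\tilde L_-$ has a simple eigenvalue
\begin{equation}
\ell=\frac{f''}{2\kappa^2\|\eta\|_2^2}\,[1+o(1)], \label{ell}
\end{equation}
whose unit eigenvector $\eta_0$ is exponentially close to $\eta/\|\eta\|_2$. The rest of its spectrum lies above $c\kappa^2/2$.

If $\lambda\ne0$, then Eq.~(\ref{bdg}) implies $w\in\mathcal Z$ and reduces to $\tilde L_+w=-\lambda^2\tilde L_-^{-1}w$. Conversely, a solution of this equation gives a solution of Eq.~(\ref{bdg}) with $z=-L_+w/\lambda$. Hence the numbers $-\lambda^{-2}$ are exactly the eigenvalues of the bounded self-adjoint operator
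\[
\tilde L_+^{-1/2}\tilde L_-^{-1}\tilde L_+^{-1/2}.
\]
This is the sum of a nonnegative operator of norm $O(\kappa^{-4})$ and a rank-one operator with the exponentially large eigenvalue $\ell^{-1}\langle\eta_0,\tilde L_+^{-1}\eta_0\rangle$. It therefore has one eigenvalue asymptotic to this number, and the rest of its spectrum lies in $[0,C\kappa^{-4}]$.

Since $\mathcal L_2(X\sech X)=-2\sech'X$, we have $\langle\sech',\mathcal L_2^{-1}\sech'\rangle=1/2$. The last part of Lemma 3 gives
\[
\langle\eta,\tilde L_+^{-1}\eta\rangle\simeq\frac{m(\alpha_+^2+\alpha_-^2)}{\kappa}\simeq\frac{mN}{2\kappa^2},
\]
because $N\simeq2\kappa(\alpha_+^2+\alpha_-^2)$. Together with Eq.~(\ref{ell}), this yields $\lambda^2=-f''[1+o(1)]/(mN)$. This is Eq.~(\ref{freq}), and the claim about the other eigenvalues follows as well.

For $\phi_{\rm in}$ we have $\ell>0$. At fixed $\kappa$, $L$ is then coercive in $H^1$ on $\{\phi,D\phi,i\phi,\partial_x\phi\}^\perp$. The gradients of $N$ and $P$ at $\phi$ are $2\phi$ and $2D\phi$. For large $M$, the conserved functional
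\[
S(\psi)-S(\phi)+M[N(\psi)-N(\phi)]^2+M[P(\psi)-P(\phi)]^2
\]
therefore has a critical point at $\phi$, with coercive Hessian on $\{i\phi,\partial_x\phi\}^\perp$. It is invariant under translations and phase rotations. Near the orbit of $\phi$ it thus controls the squared $H^1$ distance to that orbit, and orbital stability follows by the usual continuity argument \cite{gss}.

For $\phi_{\rm out}$ there is an eigenvalue $\lambda>0$, with eigenfunction $\xi_1$. The essential spectrum is imaginary and there is no larger real eigenvalue, so $n\lambda$ lies in the resolvent set for every $n\ge2$. Following Grenier's iteration \cite{gren}, we solve recursively for $\xi_n\in H^2$ so that
\[
\phi+\sum_{n=1}^Me^{n\lambda t}\xi_n
\]
satisfies Eq.~(\ref{GP}) up to $O(e^{(M+1)\lambda t})$ in $H^1$ as $t\to-\infty$. Choose $M$ so that $M\lambda$ is much larger than the local Lipschitz constant of $\mathcal N$ in $H^1$. Duhamel's formula from $t=-\infty$ is then a contraction for a remainder of size $O(e^{(M+1)\lambda t})$. We obtain an exact solution $\phi+e^{\lambda t}\xi_1+O(e^{2\lambda t})$.

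This solution is arbitrarily close to $\phi$ in the distant past. Since $\xi_1\notin\ker L$, it is not tangent to the orbit of $\phi$, so at some finite time it lies at a positive distance from that orbit. Hence $\phi_{\rm out}$ is orbitally unstable, which completes the proof of the theorem.

\medskip
{\it Conclusions.} Near the band edge, a stripe soliton is pinned to its own stripes. The pinning potential (\ref{f}) selects two solitons, and its prefactor is positive for all couplings that satisfy Eq.~(\ref{cond}). The soliton observed numerically in Ref.~\cite{afkp} has the form of the stable one, whose nonlinear stability is proved here, also for $\gamma\ne1$. It has an unstable partner of nearly the same action. Equation (\ref{freq}) is the frequency, or growth rate, of a particle of mass $mN$ in the pinning potential. For the stripe soliton shown in Ref.~\cite{afkp}, $\pi k_0/\kappa\approx28$, so this mode would be hard to distinguish from a zero mode in a simulation.

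The theorem concerns the untrapped system at small $\kappa$, and it gives no explicit threshold for $\kappa$. The borderline cases $g_0=g_\pm$, the merging of the band minima at $\Omega=k_L^2$, and the continuation of the two branches to large amplitude are not covered. The averaging (\ref{harm}) uses little of the specific dispersion law, so it may also be useful for other wave packets with two carriers.

\begin{thebibliography}{99}

\bibitem{lin} Y.-J. Lin, K. Jim\'enez-Garc\'ia, and I. B. Spielman, Nature {\bf 471}, 83 (2011).

\bibitem{stripe} T.-L. Ho and S. Zhang, Phys. Rev. Lett. {\bf 107}, 150403 (2011); Y. Li, L. P. Pitaevskii, and S. Stringari, Phys. Rev. Lett. {\bf 108}, 225301 (2012).

\bibitem{afkp} V. Achilleos, D. J. Frantzeskakis, P. G. Kevrekidis, and D. E. Pelinovsky, Phys. Rev. Lett. {\bf 110}, 264101 (2013); arXiv:1211.0199.

\bibitem{xzw} Y. Xu, Y. Zhang, and B. Wu, Phys. Rev. A {\bf 87}, 013614 (2013); arXiv:1211.0771.

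\bibitem{ip} G. Iooss and M.-C. P\'erou\`eme, J. Differential Equations {\bf 102}, 62 (1993).

\bibitem{gg} J. P. Gaiv\~ao and V. Gelfreich, Nonlinearity {\bf 24}, 677 (2011); arXiv:1004.2054.

\bibitem{bms} I. Baldom\'a, P. Mart\'in, and D. Scarcella, arXiv:2511.05333.

\bibitem{ya} T.-S. Yang and T. R. Akylas, J. Fluid Mech. {\bf 330}, 215 (1997).

\bibitem{cya} D. C. Calvo, T.-S. Yang, and T. R. Akylas, Proc. R. Soc. London A {\bf 456}, 469 (2000).

\bibitem{hay} G. Hwang, T. R. Akylas, and J. Yang, Physica D {\bf 240}, 1055 (2011); arXiv:1107.0331.

\bibitem{koz} G. Kozyreff, arXiv:2206.12369.

\bibitem{jw} M. Jenkinson and M. I. Weinstein, Nonlinearity {\bf 29}, 27 (2016); arXiv:1405.3892.

\bibitem{gs} V. Gelfreich and D. Sauzin, Ann. Inst. Fourier {\bf 51}, 513 (2001).

\bibitem{wein} M. I. Weinstein, SIAM J. Math. Anal. {\bf 16}, 472 (1985).

\bibitem{gss} M. Grillakis, J. Shatah, and W. Strauss, J. Funct. Anal. {\bf 94}, 308 (1990).

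\bibitem{gren} E. Grenier, Comm. Pure Appl. Math. {\bf 53}, 1067 (2000).

\end{thebibliography}
\end{document}
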